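\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\syl}{\mathrm{Syl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}

\title{Parity Arguments and Navarro's Criterion for\\ Self-Normalizing Sylow $2$-Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

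\begin{abstract}
A theorem conjectured by G. Navarro and proved by A. A. Schaeffer Fry says that a finite group has a self-normalizing Sylow $2$-subgroup exactly when a certain Galois automorphism fixes all of its irreducible characters of odd degree. The main difficulty lies with the groups of Lie type in odd characteristic. We give a shorter proof, in which these groups are treated together by means of one congruence modulo $2$ and one trace in a Hecke algebra. No list or parametrization of their odd-degree characters is needed.

\vspace{0.25cm}
\noindent\textit{Mathematics Classification Number:} 20C15, 20C33
\end{abstract}

\section{Introduction}

For a finite group $G$, let $\irr_{2'}(G)$ be the set of irreducible complex characters of odd degree. We fix once and for all an automorphism $\sigma$ of $\C$ that fixes the roots of unity of $2$-power order and squares those of odd order. It permutes $\irr_{2'}(G)$ by acting on character values.

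In \cite{Nav04}, G. Navarro proposed a Galois-equivariant form of the McKay conjecture and derived the following statement from it.

\begin{theoremA}
Let $G$ be a finite group and let $P\in\syl_2(G)$. Then $N_G(P)=P$ if and only if $\sigma$ fixes every member of $\irr_{2'}(G)$.
\end{theoremA}

The analogue for odd primes is due to Navarro, Tiep, and Turull \cite{NTT07}. Theorem A itself was proved over three articles. In \cite{SF16}, A. A. Schaeffer Fry reduced it to simple groups and treated several families. In \cite{ST18a}, she and J. Taylor treated the groups of Lie type in characteristic $2$ and those of type $A$. She completed the proof in \cite{SF19} with types $B$, $C$, $D$, $E_6$, and $E_8$ in odd characteristic. Stronger results are now known, namely a version for principal blocks \cite{NV17,ST18b} and Navarro's full conjecture for the prime $2$ \cite{RS}, but their proofs depend on \cite{SF19}.

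The argument of \cite{SF19} starts from the classification of odd-degree characters by Malle and Sp\"ath \cite{MS16}. It computes the action of Galois automorphisms on the Howlett--Lehrer labels of these characters, and the resulting formula has three factors. Controlling them requires suitable extension maps, Clifford theory for generic algebras, and a determination of the relative Weyl groups in types $B_n$, $D_n$, and ${}^2\!D_n$. Types $A$ and $E_6$ are handled by other methods, each with its own analysis of the $2$-groups of outer automorphisms.

The purpose of this article is to replace the work in odd characteristic by a short argument common to all types. We keep from \cite{MS16,SF19} the use of Harish-Chandra series, and from \cite{NV17,ST18b} the idea of working in the principal $2$-block. For an odd-degree character $\chi$ in that block, there are three steps.
\begin{enumerate}
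\item A congruence (Lemma \ref{lem:parity}) shows that $\chi$ has odd multiplicity in a principal series character $R_T^G(\lambda)$, with $\lambda$ of $2$-power order. For symplectic groups one further Levi subgroup can occur. This replaces both the results of \cite{MS16} and the analysis of outer automorphisms.
\item The rationality theorem of Benson and Curtis then gives $\chi^\sigma=\chi^\delta$ for a diagonal automorphism $\delta$. This step follows Geck \cite{Gec03}.
\item If $\chi^\delta\neq\chi$, we find an element of the Hecke algebra that is negated by $\delta$ and has scalar square. Its trace in odd dimension cannot vanish, and so $\sigma$ must negate an explicit square root. This can happen only for $Sp_{2n}(q)$ with $q\equiv\pm3\pmod 8$.
\end{enumerate}
That the obstruction is a square root of a power of $q$ was discovered in \cite{SF19}, where it appears as the sign $r_\sigma$. What is new here is the method of the first and third steps.

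Like \cite{SF19}, we use the classification of finite simple groups, and we quote \cite{SF16,ST18a} for the alternating, sporadic, and Ree groups and for characteristic $2$. Beyond textbook material, the other results quoted are Theorem \ref{thm:hecke} on Hecke algebras, Theorem \ref{thm:kon} on Sylow normalizers, and the degrees and fields of values of the Weil characters. No result of \cite{SF19} or of the later articles is used.

Section \ref{sec:general} contains four general lemmas. In Section \ref{sec:lie}, we carry out the three steps above, arriving at Theorem \ref{thm:block}. In Section \ref{sec:proof}, we give a short form of the reduction to simple groups and deduce Theorem A.

\section{Parity Arguments}\label{sec:general}

Let $\K$ be the fixed field of $\sigma$. It contains $\sqrt{-1}$, and $\sigma$ multiplies the quadratic Gauss sum modulo an odd prime $p$ by the Legendre symbol $(\frac{2}{p})$. Hence, for an odd prime power $q$,
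\begin{equation}\label{eq:sqrt}
\sqrt{\pm q}\in\K\quad\Longleftrightarrow\quad q\equiv\pm1\pmod 8,
\end{equation}
whichever sign is taken on the left. Blocks are always $2$-blocks, and congruences between algebraic integers are taken modulo a fixed maximal ideal containing $2$. We refer to \cite{Isa76} for Clifford theory and to \cite{Nav98} for Brauer's main theorems.

\subsection{Extensions of $\sigma$-Fixed Characters}

Extension results of the following kind go back to \cite{NTT07}; see also \cite{SF16,NV17}.

\begin{lemma}\label{lem:extend}
Let $N\lhd G$, and let $\theta\in\irr(N)$ be $G$-invariant and $\sigma$-fixed. If $\theta$ lies under some $\chi\in\irr_{2'}(G)$, then $\theta$ has a $\sigma$-fixed extension to $G$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a projective representation of $G$ associated with $\theta$, with factor set $\alpha$. The class $[\alpha]\in H^2(G/N,\C^\times)$ depends only on $\theta$, and is trivial exactly when $\theta$ extends. The character $\chi$ is afforded by $\mathcal P\otimes\mathcal P'$, where $\mathcal P'$ is a projective representation of $G/N$ of odd degree with factor set $\alpha^{-1}$. Taking determinants of $\mathcal P'$ shows that $[\alpha]$ has odd order, so we may assume that the values of $\alpha$ are roots of unity of odd order. Now $\mathcal P^\sigma$ is also associated with $\theta$ and has factor set $\alpha^2$. Thus $[\alpha]=1$, and $\theta$ has an extension $\eta$.

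By Gallagher's theorem, $\eta^\sigma=\mu\eta$ for a linear character $\mu$ of $G/N$. Since $\mu^{\theta(1)}=(\det\eta)^\sigma/\det\eta$ has odd order, so does $\mu$. Therefore $(\mu^{-1}\eta)^\sigma=\mu^{-2}\mu\eta=\mu^{-1}\eta$.
\end{proof}

\subsection{Two Congruences}

\begin{lemma}\label{lem:parity}
Let $\chi\in\irr(G)$ lie in the principal block. Let $R\leq G$ be a $2$-subgroup normalizing a subgroup $X\leq G$ of odd order, and assume that $C_X(R)\leq O_{2'}(C_G(R))$. Then
\[\langle\chi_X,1_X\rangle\equiv\chi(1)\pmod 2.\]
\end{lemma}

\begin{proof}
Let $k$ be the residue field of our maximal ideal, and let $\overline\chi\colon kG\to k$ be the linear form obtained by reducing $\chi$. The Brauer homomorphism $\Br\colon(kG)^R\to kC_G(R)$ deletes the sums over the $R$-orbits of even length. Since $\overline\chi$ vanishes on those sums, $\overline\chi(y)=\overline\chi(\Br(y))$ for all $y\in(kG)^R$.

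Let $b$ be the principal block idempotent of $kG$, and let $f=|X|^{-1}\sum_{x\in X}x$. By Brauer's third main theorem, $\Br(b)$ is the principal block idempotent of $C_G(R)$, so $x\Br(b)=\Br(b)$ for $x\in O_{2'}(C_G(R))$. As $|X|$ and $|C_X(R)|$ are odd, it follows that $\Br(fb)=\Br(f)\Br(b)=\Br(b)$. Hence $\overline\chi(f)=\overline\chi(fb)=\overline\chi(b)=\overline\chi(1)$.
\end{proof}

\begin{lemma}\label{lem:moved}
Let $P\in\syl_2(G)$, and suppose that $N_G(P)=P\times C$ with $C\neq1$ abelian. Then $\sigma$ moves some member of $\irr_{2'}(G)$.
\end{lemma}

\begin{proof}
Choose $x\in C$ and a linear character $\nu$ of $N_G(P)$ with $\nu(x)\neq1$, and let $\psi$ be the character of $G$ induced from $\nu$. Let $y\in C$. Since $P$ centralizes $y$, the terms in the induction formula for $\psi(y)$ are constant on the $P$-orbits in $G/N_G(P)$. Only the trivial coset is fixed by $P$, so $\psi(y)\equiv\nu(y)$. Moreover, $\chi(y)\equiv0$ if $\chi\in\irr(G)$ has even degree, because $[G:C_G(y)]$ is odd and $[G:C_G(y)]\chi(y)/\chi(1)$ is an algebraic integer.

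If every $\chi\in\irr_{2'}(G)$ were $\sigma$-fixed, then each would satisfy $\chi(x^2)=\chi(x)$, giving $\nu(x)^2\equiv\psi(x^2)\equiv\psi(x)\equiv\nu(x)$. But distinct roots of unity of odd order are incongruent.
\end{proof}

\subsection{Subgroups of Odd Index in Weyl Groups}

\begin{lemma}\label{lem:weyl}
Let $W$ be a Weyl group of type $A_n$, $B_n$, $D_n$ $(n\geq4)$, or $E_7$. Let $H\leq W$ have odd index, and let $\epsilon\neq1$ be a linear character of $H$ of $2$-power order. After replacing $(H,\epsilon)$ by a $W$-conjugate, there is a set $J$ of pairwise commuting, mutually conjugate simple reflections, with product $t$, such that
\[H\cap\langle J\rangle=\{1,t\},\qquad \epsilon(t)=-1,\qquad\text{and $|J|$ is $1$ or even.}\]
\end{lemma}

\begin{proof}
Let $D\leq H$ be a Sylow $2$-subgroup of $W$. Call a set $I$ of commuting reflections \emph{admissible} if it is $W$-conjugate to a set of simple reflections and is a single orbit under conjugation by some subgroup of $D$. We claim that $D$ is generated by the subgroups $D\cap\langle I\rangle$ with $I$ admissible. It suffices to check this for one Sylow $2$-subgroup in each type.

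The usual Sylow $2$-subgroup of a symmetric group is a product of iterated wreath products. Each of its standard generators interchanges two blocks of $2^i$ letters, and so is a product of $2^i$ disjoint transpositions. These form an admissible set, since they are permuted transitively by the elements of $D$ that preserve both blocks and act on them in the same way. In type $B_n$, we adjoin the sign changes, which are reflections. In type $D_n$, we adjoin the double sign changes $s_{e_i-e_j}s_{e_i+e_j}$; the two factors are interchanged by the sign change at $j$ and a third coordinate. Finally, $W(E_7)$ has a subgroup $W(D_6)\times W(A_1)$ of index $63$ in which each factor is parabolic. This proves the claim.

As $\epsilon(D)=\epsilon(H)$, there is an admissible $I$ such that $\epsilon$ is nontrivial on $H\cap\langle I\rangle$. Identify $\langle I\rangle$ with $\F_2^I$, and choose $t\in H\cap\langle I\rangle$ with $\epsilon(t)=-1$ whose support $J$ is minimal. Then $H\cap\langle J\rangle=\{1,t\}$, since for any further element $u$, one of $u$ and $ut$ would contradict minimality. If $\langle I\rangle\leq H$, this forces $|J|=1$. Otherwise, $H\cap\langle I\rangle$ is a proper submodule of $\F_2^I$, which is a transitive permutation module for a $2$-subgroup of $H$. The only maximal submodule of such a module consists of the vectors of even weight, so $|J|$ is even. It remains to conjugate $J$ into the set of simple reflections.
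\end{proof}

\section{The Action of $\sigma$ on the Principal Block in Odd Characteristic}\label{sec:lie}

\subsection{The General Setting}

Let $q$ be a power of an odd prime $p$. Let $\bG$ be a simple, simply connected algebraic group with a Frobenius endomorphism $F$ defining an $\F_q$-structure, and put $G=\bG^F$. We call $G$ \emph{symplectic} if $G=Sp_{2n}(q)$ with $n\geq1$; this includes types $A_1$ and $B_2$.

Let $\bT$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup. We write $T=\bT^F=T_2\times T_{2'}$ with $T_2\in\syl_2(T)$, and $B=UT$ for the Borel subgroup of $G$, where $U=O_p(B)$. Put $N=N_G(\bT)$ and $W=N/T$, and let $\dot w\in N$ represent $w\in W$. The endomorphism $F$ induces a permutation $\tau$, of order $d\leq3$, of the roots of $\bG$ with respect to $\bT$.

Fix a regular embedding $\bG\subseteq\wt\bG$, so that $Z(\wt\bG)$ is connected. Put $\wt G=\wt\bG^F$ and $\wt T=(\bT Z(\wt\bG))^F$. Then $\wt G=G\wt T$ and $[\wt T:TZ(\wt G)]=|Z(G)|$. If $G$ is symplectic, we take $\wt G=CSp_{2n}(q)$.

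Harish-Chandra induction is denoted by $R_L^G$. Recall that each irreducible character of $G$ occurs in $R_L^G(\lambda)$ for exactly one conjugacy class of cuspidal pairs $(L,\lambda)$, and that conjugate pairs give the same character $R_L^G(\lambda)$. For this, and for the characters of $GL_2(q)$ and $SL_2(q)$, see \cite{DM91}. The stabilizer in $W$ of $\lambda\in\irr(T)$ is written $W(\lambda)$.

\begin{lemma}\label{lem:roots}
Let $\alpha$ be a root.
\begin{enumerate}
\item[(1)] If $G$ is not symplectic and $\tau\alpha=\alpha$, then $\alpha(T)=\F_q^\times$.
\item[(2)] We have $\alpha(T_2)\neq1$, unless $G$ is symplectic and $q\equiv3\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a root $\beta$ and $c\in\F_{q^d}^\times$, the element $h(\beta,c)=\prod_{i=0}^{d-1}(\tau^i\beta)^\vee(c^{q^i})$ lies in $T$. In (1), the root system is not of type $C_n$, so there is a root $\beta$ with $\langle\alpha,\beta^\vee\rangle=1$. Then $\alpha(h(\beta,c))$ is the norm of $c$ over $\F_q$, and (1) follows.

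For (2), we need $|\alpha(T)|$ to be even. If $G$ is symplectic and $q\equiv1\pmod4$, evaluate $\alpha$ at $\alpha^\vee(\sqrt{-1})$. By (1), we may now assume that $\tau\alpha\neq\alpha$. If $d=2$, then $\alpha(h(\alpha,c))=c^m$ with $m\in\{2,2\pm q\}$, which suffices because $8$ divides $q^2-1$. If $d=3$, then $\alpha$ is $W$-conjugate to an end node of the $D_4$ diagram, and an end node takes the value $-1$ at $\gamma^\vee(-1)\in T$, where $\gamma$ is the central node.
\end{proof}

\begin{center}
\fbox{\parbox{5.6in}{\centering For the rest of this section, $\chi\in\irr_{2'}(G)$ lies in the principal block of $G$.}}
\end{center}

\subsection{The Harish-Chandra Series of $\chi$}

If $q\equiv3\pmod4$, then the irreducible characters of $SL_2(q)$ of odd degree are the trivial character, the Steinberg character, and two cuspidal characters $\xi_+,\xi_-$ of degree $(q-1)/2$. The last two have values in $\Q(\sqrt{-q})$, and they are interchanged by the elements of $GL_2(q)$ of nonsquare determinant.

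The series that contain characters of odd degree were first described in \cite[Theorem 7.7]{MS16}, outside type $A$. Lemma \ref{lem:parity} gives what we need directly.

\begin{proposition}\label{prop:series}
The character $\chi$ has odd multiplicity in $R_L^G(\lambda)$ for a cuspidal pair $(L,\lambda)$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $L=T$, the order of $\lambda$ is a power of $2$, and $[W:W(\lambda)]$ is odd.
\item[(b)] $G=Sp_{2n}(q)$ with $q\equiv3\pmod4$, $L=(\F_q^\times)^{n-1}\times SL_2(q)$, and $\lambda=\nu\otimes\xi_\pm$ with $\nu^2=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that no root is trivial on $T_2$. Then $C_\bG(T_2)^\circ=\bT$, so $C_G(T_2)\leq N$. For $X=UT_{2'}$, we therefore have $C_X(T_2)=T_{2'}\lhd C_G(T_2)$. By Lemma \ref{lem:parity},
\[\langle\chi_X,1_X\rangle=\sum_{\lambda\in\irr(T/T_{2'})}\langle\chi,R_T^G(\lambda)\rangle\]
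is odd. The nonzero terms are equal and are indexed by a single $W$-orbit, which gives (a).

By Lemma \ref{lem:roots}, we are left with $G=Sp_{2n}(q)$ and $q\equiv3\pmod4$. Write $n=2k+r$ with $r\in\{0,1\}$. Let $U_MM$ be the standard parabolic subgroup with Levi factor $M=GL_2(q)^k\times Sp_{2r}(q)$, and let $R\in\syl_2(M)$. As an $R$-module, the natural module is the sum of planes $V_i,V_i^*$ for $1\leq i\leq k$, and of one more plane if $r=1$. These are absolutely irreducible, since $R$ induces a nonabelian $2$-group on each. They are also pairwise nonisomorphic. Indeed, only $V_i$ and $V_i^*$ have the same kernel, and some element of $R$ has eigenvalues $\zeta,\zeta^q$ on $V_i$, where $\zeta$ has order $(q^2-1)_2$ and so $\zeta^{-1}\notin\{\zeta,\zeta^q\}$. Hence $C_G(R)=Z(M)$.

Now apply Lemma \ref{lem:parity} to $X=U_MZ$, where $Z=O_{2'}(Z(M))$. It shows that
\[\sum_{\mu\in\irr(M/Z)}\mu(1)\langle\chi,R_M^G(\mu)\rangle\]
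is odd. Thus $\langle\chi,R_M^G(\Sigma)\rangle$ is odd, where $\Sigma$ is the sum of the members of $\irr_{2'}(M/Z)$.

The odd-degree irreducible characters of $GL_2(q)$ come in pairs, of degrees $1$ and $q$, whose sums are the principal series characters attached to $(\nu_1,\nu_1)$ for $\nu_1\in\irr(\F_q^\times)$. Such a pair is trivial on the odd part of the center exactly when $\nu_1$ has $2$-power order, that is, when $\nu_1^2=1$. Consequently $\Sigma=\sum R_L^M(\lambda)$, where each $\nu=(\nu_1,\nu_1,\ldots,\nu_k,\nu_k)$ with $\nu^2=1$ contributes the pair $(T,\nu)$ if $r=0$, and contributes $(T,\nu\otimes1)$ and the two pairs in (b) if $r=1$.

The nonzero terms of the odd sum $\sum\langle\chi,R_L^G(\lambda)\rangle$ are equal, so both their value and their number are odd. If they have $L\neq T$, we obtain (b). If they have $L=T$ and $j$ of the $\nu_i$ are nontrivial, then their number is $\binom kj$. Since $[W:W(\lambda)]=\binom n{2j}\equiv\binom kj\pmod2$, we obtain (a).
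\end{proof}

\subsection{Groups with Connected Center}

Part (1) of the next theorem is due to Howlett and Lehrer \cite{HL80}, with the form for connected center given by Lusztig \cite[Theorem 8.6]{Lus84}. For part (2), see Benson and Curtis \cite{BC72} and \cite[9.3.4]{GP00}.

\begin{theorem}\label{thm:hecke}
Let $\wt P$ be a parabolic subgroup of $\wt G$, let $E$ be a simple cuspidal module for its Levi factor $\wt L$, and let $V=\C\wt G\otimes_{\C\wt P}E$.
\begin{enumerate}
\item[(1)] The algebra $\End_{\wt G}(V)$ is the Iwahori--Hecke algebra of a finite Weyl group, with standard basis $(T_w)$. Each standard generator $T_s$ satisfies $T_s^2=p_s+(p_s-1)T_s$, where $p_s>1$ is an integral power of $p$, and spans the space of endomorphisms supported on a certain double coset $\wt P\dot s\wt P$. (These are the endomorphisms mapping $1\otimes E$ into $\C[\wt P\dot s\wt P]\otimes E$.)
\item[(2)] Every irreducible character of odd degree of such an Iwahori--Hecke algebra is rational-valued on the $T_w$.
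\end{enumerate}
\end{theorem}

For irreducible Weyl groups, the only characters that can be irrational have degree $2$ in type $G_2$, degree $512$ in type $E_7$, or degree $4096$ in type $E_8$. Statement (2) follows in general by taking tensor products. The next lemma is a variant of \cite[Proposition 5.5]{Gec03}.

\begin{lemma}\label{lem:connected}
Let $(\wt L,\wt\lambda)$ be a cuspidal pair of $\wt G$ with $\wt\lambda^\sigma=\wt\lambda$. Then $\sigma$ fixes every $\psi\in\irr(\wt G)$ that has odd multiplicity in $R_{\wt L}^{\wt G}(\wt\lambda)$.
\end{lemma}

\begin{proof}
Let $E$ afford $\wt\lambda$. There is a $\sigma$-semilinear bijection of $E$ commuting with $\wt L$. It induces a $\sigma$-semilinear bijection $\phi$ of $V$ that commutes with $\wt G$ and stabilizes each subspace $g\otimes E$. Then $\phi T_s\phi^{-1}$ has the same support as $T_s$, so equals $cT_s$ for some $c\neq0$. It also satisfies the same quadratic relation, whence $c^2(p_s-1)=c(p_s-1)$ and $c=1$. Thus $\phi$ commutes with every $T_w$.

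The trace of $T_w$ on the $\psi$-isotypic component of $V$ is $\psi(1)\eta_\psi(T_w)$, where $\eta_\psi$ is the irreducible character of $\End_{\wt G}(V)$ corresponding to $\psi$. Its degree is the multiplicity of $\psi$, which is odd. Since $\phi$ maps this component onto that of $\psi^\sigma$, we get $\eta_{\psi^\sigma}(T_w)=\eta_\psi(T_w)^\sigma=\eta_\psi(T_w)$ for all $w$. Hence $\psi^\sigma=\psi$.
\end{proof}

For $\delta\in\wt T$, we write $\chi^\delta(g)=\chi(\delta g\delta^{-1})$.

\begin{corollary}\label{cor:diagonal}
There is $\delta\in\wt T$ such that $\chi^\sigma=\chi^\delta$.
\end{corollary}

\begin{proof}
Take $(L,\lambda)$ as in Proposition \ref{prop:series}, and let $\wt L=L\wt T$. In case (a), let $\wt\lambda$ be an extension of $\lambda$ to $\wt T$ of $2$-power order. In case (b), we have $\wt L=(\F_q^\times)^{n-1}\times GL_2(q)$. Choose $\vartheta\in\irr(\F_{q^2}^\times)$ of $2$-power order whose restriction to the subgroup of order $q+1$ has order $2$. The corresponding cuspidal character $\wt\xi$ of $GL_2(q)$ has values in $\Q(\vartheta)$ and restricts to $\xi_++\xi_-$. Put $\wt\lambda=\nu\otimes\wt\xi$.

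In both cases $\wt\lambda$ is $\sigma$-fixed. The restriction of $R_{\wt L}^{\wt G}(\wt\lambda)$ to $G$ is $R_T^G(\lambda)$ in case (a), and is $R_L^G(\nu\otimes\xi_+)+R_L^G(\nu\otimes\xi_-)$ in case (b). The last two summands have no common constituent, because the normalizer in $G$ of the Levi subgroup induces only inner automorphisms on its factor $SL_2(q)$. So $\chi$ has odd multiplicity in the restriction, and it therefore lies under some $\psi\in\irr(\wt G)$ of odd multiplicity in $R_{\wt L}^{\wt G}(\wt\lambda)$. By Lemma \ref{lem:connected}, $\chi^\sigma$ also lies under $\psi$, and Clifford's theorem applies.
\end{proof}

\subsection{Diagonal Automorphisms}

\begin{theorem}\label{thm:block}
Let $\chi\in\irr_{2'}(G)$ lie in the principal block. If $G$ is symplectic and $q\equiv\pm3\pmod8$, assume also that $\chi$ is $\wt G$-invariant. Then $\chi^\sigma=\chi$.
\end{theorem}

\begin{proof}
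Write $\chi^\sigma=\chi^\delta$ as in Corollary \ref{cor:diagonal}. This settles the case in which $\chi$ is $\wt G$-invariant, so we assume that $q\equiv\pm1\pmod8$ if $G$ is symplectic.

In case (b) of Proposition \ref{prop:series}, $\lambda$ is $\sigma$-fixed by \eqref{eq:sqrt}, so $\chi^\delta$ lies in the same Harish-Chandra series as $\chi$. The elements of $\wt T\setminus TZ(\wt G)$ interchange the disjoint series of $\nu\otimes\xi_+$ and $\nu\otimes\xi_-$. Hence $\delta\in TZ(\wt G)$ and $\chi^\delta=\chi$. From now on we are in case (a), and we suppose that $\chi^\delta\neq\chi$.

\smallskip
(1) We first describe the action of $\delta$ on a Hecke algebra. Inflate $\lambda$ to $B$, and let
\[e=\frac1{|B|}\sum_{b\in B}\lambda(b^{-1})b\in\K G.\]
Then $\chi(e)=\langle\chi,R_T^G(\lambda)\rangle$ is odd. By the Bruhat decomposition, the elements $a_w=e\dot we$ with $w\in W(\lambda)$ form a basis of $e\C Ge$, while $e\dot we=0$ for $w\notin W(\lambda)$.

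For $x\in\wt T$, put $[x,w]=x\dot wx^{-1}\dot w^{-1}\in T$. The function $(x,w)\mapsto\lambda([x,w])$ on $\wt T\times W(\lambda)$ is multiplicative in each variable, and is trivial for $x\in TZ(\wt G)$. Thus $\epsilon(w)=\lambda([\delta,w])$ defines a linear character of $W(\lambda)$ whose order is a power of $2$ dividing $|Z(G)|$. Since $\delta$ centralizes $e$, we have
\begin{equation}\label{eq:delta}
\delta a_w\delta^{-1}=\epsilon(w)a_w.
\end{equation}
If $e_\chi$ is the central idempotent of $\chi$, then $\chi(ee_\chi)=\chi(e)\neq0=\chi^\delta(ee_\chi)$. So $\delta$ acts nontrivially on $e\C Ge$, and $\epsilon\neq1$.

\smallskip
(2) It follows that $|Z(G)|$ is even. Hence $W$ has type $A$, $B$, $D$, or $E_7$, and $G$ is not of type ${}^2\!A_{2m}$ or ${}^3\!D_4$. In particular, each simple reflection $s$ of $W$ comes either from a $\tau$-fixed simple root or from a pair of orthogonal simple roots, and $q_s=[B:B\cap{}^sB]$ is $q$ or $q^2$, respectively.

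Every $W$-conjugate of $\delta$ lies in $\delta T$, so conjugating $\lambda$ by an element of $W$ conjugates the pair $(W(\lambda),\epsilon)$ by that element. We may therefore take $J$ and $t$ as in Lemma \ref{lem:weyl}, with $H=W(\lambda)$. Put $a=a_t$, and let $P_J=B\langle J\rangle B$. The algebra $e\C P_Je$ has basis $\{e,a\}$. By \eqref{eq:delta}, $\delta$ negates $a$ and fixes $a^2$. Therefore $a^2=ce$ for some $c\in\C$.

To find $c$, compare the coefficients of the identity element in
\[ce=a^2=\lambda(\dot t^2)\,e(\dot te\dot t^{-1})e.\]
The coefficient in $e$ is $1/|B|$. The coefficient in $e(\dot te\dot t^{-1})e$ equals that in $e(\dot te\dot t^{-1})$, which is $|B\cap{}^tB|/|B|^2$ because $\lambda$ and ${}^t\lambda$ agree on $B\cap{}^tB=(U\cap{}^tU)T$. As the members of $J$ are conjugate, we obtain, for any $s\in J$,
\[c=\frac{\lambda(\dot t^2)}{[B:B\cap{}^tB]}=\lambda(\dot t^2)\,q_s^{-|J|}.\]

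\smallskip
(3) In a representation affording $\chi$, the element $a$ has exactly $\chi(e)$ nonzero eigenvalues, each equal to $\pm\sqrt c$. So $\chi(a)$ is an odd integer multiple of $\sqrt c$. On the other hand, since $a\in\K G$,
\[\chi(a)^\sigma=\chi^\sigma(a)=\chi^\delta(a)=-\chi(a).\]
Hence $\sqrt c\notin\K$. The square roots of $\lambda(\dot t^2)$ lie in $\K$, so $q_s^{|J|}\equiv\pm3\pmod8$ by \eqref{eq:sqrt}. Since $|J|$ is $1$ or even, this forces $|J|=1$ and $q_s=q\equiv\pm3\pmod8$.

Thus $G$ is not symplectic, and $t$ is the reflection in a $\tau$-fixed root $\alpha$. Here $[x,t]=\alpha^\vee(\alpha(x))$ for all $x\in\wt T$, and $\alpha(\delta)\in\F_q^\times$. By Lemma \ref{lem:roots}(1), there is $h\in T$ with $\alpha(h)=\alpha(\delta)$. Then $-1=\epsilon(t)=\lambda([h,t])=1$, a contradiction.
\end{proof}

\section{The Proof of Theorem A}\label{sec:proof}

\subsection{The Condition for Simple Groups}

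We return to arbitrary finite groups. If $N\lhd G$, $P\in\syl_2(G)$, and $R=P\cap N$, then an element $x\in N$ normalizes $P$ exactly when it normalizes $R$ and $[x,P]\leq R$. Therefore
\begin{equation}\label{eq:normalizer}
N_{NP}(P)/P\cong C_{N_N(R)/R}(P).
\end{equation}

\begin{definition}\label{def:good}
A nonabelian simple group $S$ is \emph{good} if, for every $R\in\syl_2(S)$ and every $2$-group $Q$ with $R\leq Q\leq\mathrm{Aut}(S)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C_{N_S(R)/R}(Q)=1$;
\item[(ii)] every $Q$-invariant member of $\irr_{2'}(S)$ is $\sigma$-fixed.
\end{enumerate}
\end{definition}

The property called SN2S-Good in \cite[Definition 1]{SF16} consists of these two implications, with one of them also required for covering groups. In particular, the following is known.

\begin{theorem}[\cite{SF16,ST18a}]\label{thm:known}
The simple alternating groups, the sporadic groups, the simple Ree groups ${}^2G_2(q)$, and the simple groups of Lie type in characteristic $2$, including the Tits group, are good.
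\end{theorem}

The reduction to simple groups is due to \cite{SF16}, and \cite{NV17} shows that covering groups can be avoided. We include a proof, since it is brief.

\begin{proposition}\label{prop:reduction}
If all nonabelian finite simple groups are good, then Theorem A holds.
\end{proposition}

\begin{proof}
We use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G\neq1$. Both properties in Theorem A pass to $G/N$, where they are equivalent. So we may assume that $G/N$ has both. Then $N_G(P)\leq NP$, and by \eqref{eq:normalizer}, $P$ is self-normalizing if and only if the group $C=C_{N_N(R)/R}(P)$ is trivial, where $R=P\cap N$.

Let $\Theta$ be the set of members of $\irr_{2'}(N)$ that extend to $NP$. Each $\chi\in\irr_{2'}(G)$ lies over some $\theta\in\Theta$, since an odd-degree constituent of $\chi_{NP}$ restricts irreducibly to $N$. This $\theta$ is unique, because any two $P$-invariant constituents of $\chi_N$ are conjugate under $N_G(P)\leq NP$ by the Frattini argument. Each $\theta\in\Theta$ arises in this way: induce an extension of $\theta$ from $NP$ to $G$, and take a constituent of odd degree.

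If $\chi$ is $\sigma$-fixed, then so is $\theta$, by uniqueness. Conversely, suppose that $\theta$ is $\sigma$-fixed. By the Clifford correspondence, Lemma \ref{lem:extend}, and Gallagher's theorem, $\chi$ is induced from $\eta\beta$, where $\eta$ is a $\sigma$-fixed extension of $\theta$ to its stabilizer $G_\theta$ and $\beta\in\irr_{2'}(G_\theta/N)$. As $PN/N$ is self-normalizing in $G_\theta/N$, induction shows that $\beta$ is $\sigma$-fixed, and hence so is $\chi$. It thus remains to prove that $C=1$ if and only if $\sigma$ fixes every member of $\Theta$.

If $N$ is a $2$-group, both statements hold. Otherwise $N$ is perfect or of odd order, and $\Theta$ consists of all $P$-invariant members of $\irr_{2'}(N)$ by \cite[Corollary 6.28]{Isa76}. If $N$ is abelian of odd order, then $C=C_N(P)\cong N/[N,P]$ and $\Theta=\irr(N/[N,P])$, and $\sigma$ fixes only the trivial member of $\Theta$.

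Finally, let $N$ be nonabelian, and let $S_1,\ldots,S_m$ represent the $P$-orbits on its simple factors. Put $R_i=P\cap S_i$, and let $Q_i\leq\mathrm{Aut}(S_i)$ be induced by $N_P(S_i)$. Projection to these factors identifies $C$ with $\prod_iC_{N_{S_i}(R_i)/R_i}(Q_i)$. It also identifies $\Theta$, compatibly with $\sigma$, with the product of the sets of $Q_i$-invariant members of $\irr_{2'}(S_i)$. The equivalence now follows from the goodness of the $S_i$.
\end{proof}

\subsection{Goodness in Odd Characteristic}

Let $G$ again be as in Section \ref{sec:lie}, and assume that $S=G/Z(G)$ is simple. We need the following part of Kondrat'ev's description of Sylow $2$-normalizers.

\begin{theorem}[\cite{Kon05}]\label{thm:kon}
Let $R\in\syl_2(S)$. If $G=Sp_{2n}(q)$ with $q\equiv\pm3\pmod8$, then $[N_S(R):R]=3^m$, where $m$ is the number of nonzero binary digits of $n$. In all other cases, $N_S(R)=R\times C$ with $C$ abelian.
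\end{theorem}

\begin{theorem}\label{thm:good}
The group $S$ is good.
\end{theorem}

\begin{proof}
Let $R\leq Q$ be as in Definition \ref{def:good}, and put $A=SQ$. Then $Q\in\syl_2(A)$, and (i) says that $N_A(Q)=Q$.

Assume (i) for the moment. By Brauer's first main theorem, the principal block is the only block of $A$ of maximal defect, so it contains $\irr_{2'}(A)$. Each $Q$-invariant $\chi\in\irr_{2'}(S)$ extends to $A$ by \cite[Corollary 6.28]{Isa76}. It therefore lies in the principal block of $S$, and its inflation lies in that of $G$. So Theorem \ref{thm:block} yields (ii), provided that $A$ contains $\wt G/Z(\wt G)$ in the case where $G$ is symplectic and $q\equiv\pm3\pmod8$.

\smallskip
(1) Suppose that we are not in that case. We have just seen that (i) implies (ii). If (i) fails, then Theorem \ref{thm:kon} gives $N_A(Q)=Q\times C_C(Q)$, with $C_C(Q)\neq1$ abelian. By Lemma \ref{lem:moved}, $\sigma$ moves some $\psi\in\irr_{2'}(A)$. The restriction $\psi_S$ is irreducible and $Q$-invariant. If it were $\sigma$-fixed, then by Lemma \ref{lem:extend}, $\psi$ would be the product of a $\sigma$-fixed extension and a linear character of the $2$-group $A/S$, and so would be $\sigma$-fixed. Hence (ii) fails.

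\smallskip
(2) Suppose that $G=Sp_{2n}(q)$ with $q\equiv\pm3\pmod8$. As $q$ is not a square, the field automorphisms have odd order, so $A=S$ or $A=\wt G/Z(\wt G)$.

If $A=S$, then (i) fails by Theorem \ref{thm:kon}. The irreducible Weil characters of $G$ have degrees $(q^n\pm1)/2$ and field of values $\Q(\sqrt{q^*})$, where $q^*=(-1)^{(q-1)/2}q$; see \cite{War72} and \cite[Section 13]{Gro90}. One of the two degrees is odd. Since $G$ is perfect, taking determinants shows that a Weil character of that degree is trivial on $Z(G)$. It is moved by $\sigma$, by \eqref{eq:sqrt}, so (ii) fails as well.

If $A=\wt G/Z(\wt G)$, it suffices to show that (i) holds. We do this as in \cite{SF19}, with the Sylow subgroups of Carter and Fong \cite{CF64}. A Sylow $2$-subgroup $R_0$ of $SL_2(q)$ is quaternion of order $8$, and the normalizer of its image in $PGL_2(q)$ is $\mathfrak S_4$. So $R_0$ is normalized by an element $\omega\in SL_2(q)$ of order $3$, and by a $2$-element $g\in GL_2(q)$ of nonsquare determinant that inverts $\omega$ modulo $R_0$. After conjugating, we may take $R$ to be the image of $R_0\wr D\leq SL_2(q)\wr\mathfrak S_n\leq G$, with $D\in\syl_2(\mathfrak S_n)$, and $Q$ to be generated by $R$ and the image of $(g,\ldots,g)\in\wt G$. The group $D$ has $m$ orbits on $\{1,\ldots,n\}$. The $3^m$ elements of $\langle\omega\rangle^n$ that are constant on these orbits normalize $R$, and by Theorem \ref{thm:kon} they represent all of $N_S(R)/R$. Hence $(g,\ldots,g)$ inverts $N_S(R)/R$, and (i) holds.
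\end{proof}

By the classification, every nonabelian finite simple group is covered by Theorem \ref{thm:known} or Theorem \ref{thm:good}. Theorem A now follows from Proposition \ref{prop:reduction}. \qed

\end{document}
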